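\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Stein's method on Wiener chaos:\\[1mm] optimal rates, uniformly in the order}\\~\\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent{\bf Abstract:} We remove the square root from the Nourdin--Peccati bounds for the Gaussian and Gamma approximation of a multiple Wiener--It\^o integral, with constants that do not depend on the order of the integral. Suppose that the integral and the target have the same variance, and let $\M$ be the larger of the discrepancies between their third and between their fourth moments. For the Gaussian target, the total variation distance with weight $1+x^4$ lies between $\M$ and $C\M$, where $C$ is an absolute constant. For the centered Gamma target with parameter $\nu$, we obtain the rate $\M$ in a smooth distance, $\M^{\min\{1,(\nu+2)/4\}}$ in Wasserstein distance and $\M^{\min\{1,\nu/4\}}$ in total variation. The three exponents are optimal for every integer $\nu$. The proofs replace hypercontractivity by a localization based on a log-Lipschitz majorant of the Stein error.}

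\section{Introduction and overview}

\subsection{Motivations}

Let $F$ belong to the $q$th Wiener chaos of an isonormal Gaussian process, $q\geq2$, and let $P_F$ be its law. We compare $F$ with a target $Z$ of the same variance. The target is either a standard Gaussian variable $N$, with law $\gamma$, or the centered Gamma variable $F(\nu)=2G(\nu/2)-\nu$, with law $\gamma_\nu$. Here $\nu>0$, and $G(a)$ has density $y^{a-1}e^{-y}/\Gamma(a)$ on $(0,\infty)$. We write $\kappa_j$ for the $j$th cumulant and set
\[
\M=\M(F)=\max_{j=3,4}|E(F^j)-E(Z^j)|=\max_{j=3,4}|\kappa_j(F)-\kappa_j(Z)|.
\]
The symbols $d_{\rm TV}$, $d_{\rm Kol}$ and $d_{\rm W}$ stand for the total variation, Kolmogorov and Wasserstein distances. We denote by $d_2(F,Z)$ the supremum of $|Eh(F)-Eh(Z)|$ over all $h$ such that $h$ and $h'$ are $1$-Lipschitz.

Inside a fixed chaos, convergence in law to $Z$ is equivalent to $\M\to0$; see \cite{NuPe} for $Z=N$ and \cite{NPnc} for $Z=F(\nu)$. Nourdin and Peccati \cite{NP09} made both results quantitative. Points 1 and 3 below are the current forms of their bounds, and points 2 and 4 are the corresponding results on optimal rates.

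\begin{thm}[Known bounds]\label{T:known}
\begin{enumerate}
\item {\rm(\cite{NP09}, \cite[Ch.~5]{NPbook})} If $E(F^2)=1$, then
\begin{equation}\label{NPbound}
d_{\rm TV}(F,N)\leq 2E\big[(1-q^{-1}\|DF\|_\HH^2)^2\big]^{1/2}\leq2\sqrt{\tfrac{q-1}{3q}\,\kappa_4(F)}.
\end{equation}
\item {\rm(\cite{NP15}, after \cite{BBNP})} If $F_n$ lies in a fixed chaos, has unit variance and converges in law to $N$, then $d_{\rm TV}(F_n,N)/\M(F_n)$ is bounded away from $0$ and $\infty$.
\item {\rm(\cite{NP09,DP})} If $E(F^2)=2\nu$, then $d_{\rm W}(F,F(\nu))=O(\sqrt{\M})$.
\item {\rm(\cite{AEK})} If $E(F^2)=2\nu$ and $q=2$, then $c_\nu\M\leq d_2(F,F(\nu))\leq C_\nu\M$.
\end{enumerate}
\end{thm}

Point 2 has since been extended to Edgeworth expansions \cite{MPS,Man}, to Sobolev norms of densities \cite{ENP} and to random vectors \cite{CCL}. In all of these results the constants depend on $q$, whereas the constant in (\ref{NPbound}) is at most $2/\sqrt3$. They therefore do not improve (\ref{NPbound}) when the order is allowed to grow. For the Gamma target we know of no version of point 4 on a chaos of order $q>2$, nor of a sharp general bound in $d_{\rm W}$ or $d_{\rm TV}$. (See \cite{DH} for the convergence of densities.)

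In this paper we (\textbf{i}) prove the optimal Gaussian bound with an \textsl{absolute} constant, in a distance stronger than $d_{\rm TV}$ and $d_{\rm W}$; (\textbf{ii}) extend point 4 to chaoses of \textsl{every} order; and (\textbf{iii}) find the best exponents for $\chi^2$ approximation in $d_{\rm W}$ and $d_{\rm TV}$, which turn out to depend on the number of degrees of freedom.

\subsection{Stein's method}\label{SS:Stein}

The two targets are treated together. In each case we work with a probability measure $\mu$, with mean $m$ and density $p$ on an interval $I$, and with an affine function $\tau$ on $\R$.

\smallskip
\underline{Gaussian case.} $I=\R$, $\mu=\gamma$, $m=0$ and $\tau(y)=1$.

\underline{Gamma case.} $I=(0,\infty)$, $a=\nu/2$, $\mu$ is the law of $G(a)$, $m=a$ and $\tau(y)=y$.

\smallskip\noindent
In both cases $(\tau p)'=-(y-m)p$. The Stein operator is
\[
\NN g=-\tau g''+(y-m)g'=-(\tau pg')'/p .
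\]
The monic orthogonal polynomials $Q_j$ of $\mu$ (Hermite or Laguerre) are complete in $L^2(\mu)$ and satisfy $\NN Q_j=jQ_j$. In the Gaussian case we also write $H_j$ for $Q_j$.

For a continuous function $v$ on $I$, put $\|v\|=\sup_{I}|v(y)|/(1+y^6)$. If $\|v\|<\infty$ and $\mu(v)=0$, we define $Kv$ by $\mu(Kv)=0$ and
\begin{equation}\label{K}
(Kv)'(y)=\frac1{\tau(y)p(y)}\int_y^\infty vp=-\frac1{\tau(y)p(y)}\int_{\inf I}^y vp .
\end{equation}
Then $Kv\in C^2(I)$ solves the Stein equation $\NN Kv=v$. We shall solve this equation infinitely many times in succession. The required estimates are proved in Section \ref{S:proof}.

\begin{lemma}\label{L:Stein}
Let $v$ be continuous, with $\|v\|<\infty$ and $\mu(v)=0$.
\begin{enumerate}
\item[(i)] $\|Kv\|+\|(Kv)'\|+\|\tau(Kv)''\|\leq C\|v\|$.
\item[(ii)] $\mu(Q_jv)=j\,\mu(Q_jKv)$ for every $j\geq0$.
\item[(iii)] If $v$ is orthogonal to $Q_0,Q_1,Q_2$, then $\|K^nv\|\leq C(n+1)3^{-n}\|v\|$ for every $n\geq0$.
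\end{enumerate}
\end{lemma}

Here and below, $C$ and the constants implied by $O(\cdot)$ depend only on $\mu$ and on the fixed exponents in the estimate at hand. In particular they do not depend on $q$, $F$ or $n$. A dependence on $q$ is always shown by a subscript.

Set $\lambda=3/4$. If $\psi$ is as in point (iii), then $v_n=2^nK^n\psi$ and $g_n=Kv_n$ satisfy
\begin{equation}\label{chain}
\begin{gathered}
v_0=\psi,\qquad \NN g_n=v_n,\qquad v_{n+1}=2g_n,\\
\|v_n\|+\|g_n\|+\|g_n'\|+\|\tau g_n''\|\leq C\lambda^n\|\psi\|.
\end{gathered}
\end{equation}

\subsection{The main results and the basic approach}

We write $|\sigma|$ for the variation of a signed measure $\sigma$.

\begin{thm}\label{T:Gauss}
There is an absolute constant $C$ with the following property. For every $q\geq2$ and every $F$ in the $q$th Wiener chaos with $E(F^2)=1$,
\begin{equation}\label{G1}
\M\leq\int_\R(1+x^4)\,|P_F-\gamma|(dx)\leq C\,\M .
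\end{equation}
More precisely, if $\gamma_F=\big(1+\frac16\kappa_3(F)H_3\big)\gamma$, then
\begin{equation}\label{G2}
\kappa_4(F)\leq\int_\R(1+x^4)\,|P_F-\gamma_F|(dx)\leq C\,\kappa_4(F).
\end{equation}
\end{thm}

\begin{thm}\label{T:Gamma}
For every $\nu>0$ there is a constant $C_\nu$ with the following property. For every $q\geq2$, every $F$ in the $q$th Wiener chaos with $E(F^2)=2\nu$, and $s\in\{0,1,2\}$,
\begin{equation}\label{Ga1}
\int_\R\big(|x+\nu|^s+|x+\nu|^4\big)\,|P_F-\gamma_\nu|(dx)\leq C_\nu\big(\M+\M^{\min\{1,(\nu+2s)/4\}}\big).
\end{equation}
Moreover,
\begin{equation}\label{Ga2}
\begin{aligned}
d_2(F,F(\nu))&\leq C_\nu\,\M,\\
d_{\rm W}(F,F(\nu))&\leq C_\nu\,\M^{\min\{1,(\nu+2)/4\}},\\
d_{\rm TV}(F,F(\nu))&\leq C_\nu\,\M^{\min\{1,\nu/4\}}.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item By (\ref{G1}), $d_{\rm TV}(F,N)$ and $d_{\rm W}(F,N)$ are at most $C\M$. When $q$ is odd one has $\kappa_3(F)=0$, and this bound is, up to an absolute constant, the square of the right-hand side of (\ref{NPbound}). Also,
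\[
|P(F\leq z)-P(N\leq z)|\leq C\M/(1+z^4),\qquad z\in\R.
\]
Non-uniform bounds with constants depending on $q$ appear in \cite{DVT}.
\item Without the weight, and with a constant depending on $q$, the upper bound in (\ref{G2}) is the first-order case of the expansion in \cite{MPS}. What is new in Theorem \ref{T:Gauss} is the uniformity in $q$, together with the weight. Section \ref{S:opt} shows that $4$ is the only power of $|x|$ for which both sides of (\ref{G1}) hold uniformly in $q$.
\item We also show in Section \ref{S:opt} that the three distances in (\ref{Ga2}) are at least $c_{q,\nu}\M$. On each fixed chaos, $\M$ is therefore the exact order of $d_2$ for all $\nu$, of $d_{\rm W}$ for $\nu\geq2$, and of $d_{\rm TV}$ for $\nu\geq4$. The smaller exponents in (\ref{Ga2}) are attained when $\nu$ is an integer. We do not claim that they are optimal for other $\nu$.
\item We have not tried to compute the constants.
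\end{enumerate}}
\end{rem}

\noindent{\bf Example} (Breuer--Major sums of growing order). Let $(X_k)$ be a stationary sequence of standard Gaussian variables, jointly Gaussian, with covariance $\rho$ and $\Sigma=\sum_{k\in\mathbb Z}|\rho(k)|<\infty$. Let $F=(\sigma^2n\,q!)^{-1/2}\sum_{k=1}^nH_q(X_k)$, where $\sigma>0$ is such that $E(F^2)=1$. The diagram formula expresses $\kappa_j(F)$ as a sum over connected diagrams. There are at most $E[H_q(N)^j]\leq(j-1)^{jq/2}q!^{j/2}$ of these. By keeping only a spanning tree, one sees that each contributes at most $n\Sigma^{j-1}$ before normalization. Hence, simultaneously for all $n$ and $q$,
\[
d_{\rm TV}(F,N)\leq C\Big(\one_{\{q\text{ even}\}}\frac{2^{3q/2}\Sigma^2}{\sigma^3\sqrt n}+\frac{9^q\Sigma^3}{\sigma^4n}\Big).
\]

\medskip
We now outline the proof in the Gaussian case. As in \cite{NP09}, integration by parts reduces the problem to estimating $E[\phi(F)W]$, where $W=q^{-1}\|DF\|_\HH^2-1$. The components of $\phi$ along $H_0,H_1,H_2$ produce cumulants. The rest of $\phi$ has spectrum in $[3,\infty)$ for $\NN$, while $W$ has spectrum in $[0,2]$ for $-L/q$, where $L$ is the Ornstein--Uhlenbeck generator. Moving the generator repeatedly from one factor to the other thus gives a geometric series, whose terms are \textsl{quadratic} in $W$. The spectral description of $W$ is due to Ledoux \cite{Ledoux} and to Azmoodeh, Campese and Poly \cite{ACP}. The idea of combining it with the inversion of the one-dimensional generator on functions of high Hermite rank is found in Mansanarez, Poly and Swan \cite{MPS}.

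The quadratic terms carry weights that are unbounded in $F$. Estimating them by hypercontractivity costs a factor exponential in $q$. We avoid this by constructing a variable $S\geq|W|$ such that $E(S^2)=O(\kappa_4(F))$ and $\log S$ is Lipschitz at the natural scale. All integrations by parts can then be localized to $\{S\leq1\}$, where polynomial weights in $F$ cost only absolute constants. In the Gamma case the same variable gives the width of the boundary layer at $-\nu$, which is the source of the exponents in (\ref{Ga2}).

\subsection{Plan}

Section \ref{S:Mall} lists the facts from Malliavin calculus that we use. Section \ref{S:main} constructs the majorant and proves Theorems \ref{T:Gauss} and \ref{T:Gamma}. Section \ref{S:opt} deals with optimality, and Section \ref{S:proof} contains the proof of Lemma \ref{L:Stein}.

\section{Elements of Malliavin calculus}\label{S:Mall}

Everything in this section can be found in \cite{Janson,NPbook,Nualart}. We fix an isonormal Gaussian process over a real separable Hilbert space $\HH$. Let $J_k$ be the projection on the $k$th chaos, and let $\PP_k$ be the sum of the chaoses of order at most $k$. The product of an element of $\PP_k$ and an element of $\PP_l$ lies in $\PP_{k+l}$. On $\PP_k$ all the $L^r$ norms, $1\leq r<\infty$, are equivalent, with constants depending only on $k$ and $r$. In Section \ref{S:main} we use this last fact only to know that moments are finite.

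Let $D$ be the Malliavin derivative, $L=-\sum_kkJ_k$, and $\mathbb D^{1,\infty}=\bigcap_{r<\infty}\mathbb D^{1,r}$. The space $\mathbb D^{1,\infty}$ contains every $\PP_k$. It is stable under composition with $C^1$ functions of several variables whose derivatives have polynomial growth, and the chain rule holds for such functions. For $G\in\mathbb D^{1,\infty}$ and $H\in\PP_k$,
\begin{equation}\label{ibp0}
E[G(-LH)]=E\langle DG,DH\rangle_\HH,\qquad L(H^2)=2H\,LH+2\|DH\|_\HH^2 .
\end{equation}
Finally, for $H\in\PP_k$ and $j\geq0$,
\begin{equation}\label{Dj}
E\|D^jH\|^2_{\HH^{\otimes j}}=\sum_{l\leq k}l(l-1)\cdots(l-j+1)\,E[(J_lH)^2]\leq k^jE(H^2).
\end{equation}

\section{Stein's method and localized integration by parts}\label{S:main}

Let $F$ be as in Theorem \ref{T:Gauss} or Theorem \ref{T:Gamma}. Put $Y=F$ in the Gaussian case and $Y=(F+\nu)/2$ in the Gamma case. Then $Y-m$ lies in the $q$th chaos, $Y$ has the same first two moments as $\mu$, and
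\begin{equation}\label{mom}
C^{-1}\M\leq\max_{j=3,4}|E(Y^j)-\mu(y^j)|\leq C\M .
\end{equation}
We use the rescaled operators $\nabla=q^{-1/2}D$ and $A=-L/q$, and we write $|\cdot|$ for the norm of any tensor power of $\HH$. For $G\in\mathbb D^{1,\infty}$ and $H\in\PP_k$, (\ref{ibp0}) gives
\begin{equation}\label{ibp}
E[G\,AH]=E\langle\nabla G,\nabla H\rangle,\qquad E[(Y-m)G]=E\langle\nabla Y,\nabla G\rangle .
\end{equation}
The notation $E[G;B]$ means $E[G\one_B]$. We fix a smooth function $\theta:\R\to[0,1]$ which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\subsection{A majorant of the Stein error}

Set
\[
W=|\nabla Y|^2-\tau(Y),\qquad W_n=(A/2)^nW\quad(n\geq0),\qquad \Delta=E[Q_2(Y)W].
\]

\begin{lemma}\label{L:W}
One has $W_n\in\PP_{2q}$ and $\sum_{n\geq0}E(W_n^2)\leq\Delta\leq C\M$. In the Gaussian case $\Delta=\kappa_4(F)/3$. If $P$ is a polynomial of degree at most $2$ with coefficients in $[-1,1]$, then
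\begin{equation}\label{PW}
|E[P(Y)W_n]|\leq C\M,\qquad n\geq0.
\end{equation}
\end{lemma}
{\bf Proof.} Let $U=Q_2(Y)$, a centered element of $\PP_{2q}$. By (\ref{ibp0}), $AU=(\NN Q_2)(Y)-2W=2U-2W$. Hence $W=(1-A/2)U$ and, with $b_k=k/(2q)$,
\begin{equation}\label{Wn}
W_n=\sum_{k=1}^{2q-1}b_k^n(1-b_k)J_kU,\qquad \Delta=\sum_{k=1}^{2q-1}(1-b_k)E[(J_kU)^2].
\end{equation}
Since $\sum_nb^{2n}(1-b)^2\leq1-b$ for $0\leq b<1$, we get $\sum_nE(W_n^2)\leq\Delta$.

Let $\widetilde P$ be the primitive of $P$ vanishing at $0$. By (\ref{ibp}),
\[
E[P(Y)W]=E[(Y-m)\widetilde P(Y)-\tau(Y)P(Y)].
\]
The polynomial on the right has degree at most $4$ and is centered under $\mu$. So (\ref{mom}) gives (\ref{PW}) for $n=0$, and also $\Delta\leq C\M$. In the Gaussian case the same formula gives $\Delta=E(F^4)/3-1$. For general $n$, (\ref{PW}) follows from $E(W_n)=0$, $E[(Y-m)W_n]=2^{-n}E[(Y-m)W]$ and $0\leq E[UW_n]\leq\Delta$. \fin

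From now on $\varepsilon$ is an arbitrary number with $\varepsilon>\Delta$. No constant depends on $\varepsilon$, and at the end of each proof we let $\varepsilon\downarrow\Delta$. Define $S\geq\sqrt\varepsilon$ by
\begin{equation}\label{S}
S^2=\varepsilon+\sum_{n\geq0}\sum_{j\geq0}4^{-j}|\nabla^jW_n|^2 .
\end{equation}
The terms with $j\geq2q$ vanish. By (\ref{Wn}), the series converges in the finite-dimensional space spanned by the variables $\langle\nabla^jJ_kU,\nabla^jJ_lU\rangle$. Consequently $S^2\in\PP_{4q}$, $S\in\mathbb D^{1,\infty}$, and (\ref{S}) can be differentiated term by term.

\begin{prop}\label{P:S}
For every $n\geq0$,
\begin{equation}\label{S1}
|W_n|\leq S,\qquad|\nabla W_n|\leq2S,\qquad|\nabla S|\leq2S,\qquad E(S^2)\leq3\varepsilon .
\end{equation}
Moreover, for every fixed integer $k\geq0$,
\begin{align}
E\big[(1+|Y|)^kS^2;\,S\leq1\big]&\leq C\varepsilon,\label{S2}\\
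E\big[(1+|Y|)^4+(1+|Y|)^2S;\,S\geq\tfrac12\big]&\leq C\varepsilon.\label{S3}
\end{align}
\end{prop}
{\bf Proof.} The first two inequalities are read off (\ref{S}). By Cauchy--Schwarz,
\[
|\nabla(S^2)|\leq2\sum_{n,j}4^{-j}|\nabla^jW_n|\,|\nabla^{j+1}W_n|\leq4S^2,
\]
which is the third. By (\ref{Dj}), $E|\nabla^jW_n|^2\leq2^jE(W_n^2)$, so Lemma \ref{L:W} gives $E(S^2)\leq\varepsilon+2\Delta$.

Put $X=Y-m$, $\Psi_k=S^2(1+S)^{-k}$ and $\alpha_k=E[X^{2k}\Psi_k]<\infty$. By (\ref{S1}), $|\nabla\Psi_k|\leq2(k+2)\Psi_k$. For $k\geq1$, we apply (\ref{ibp}) to $G=X^{2k-1}\Psi_k$ and then use Young's inequality:
\begin{align*}
\alpha_k&\leq(2k-1)E[X^{2k-2}|\nabla Y|^2\Psi_k]+2(k+2)E[|X|^{2k-1}|\nabla Y|\Psi_k]\\
&\leq\tfrac14\alpha_k+CE[X^{2k-2}|\nabla Y|^2\Psi_k].
\end{align*}
As $\tau$ is affine, $|\nabla Y|^2\leq\tau(Y)+S\leq tX^2+C_t(1+S)$ for every $t>0$. Choosing $t$ small, we obtain $\alpha_k\leq\frac12\alpha_k+C\alpha_{k-1}$. Since $\alpha_0\leq3\varepsilon$, induction gives
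\[
E\big[(1+|Y|)^{2k}S^2(1+S)^{-k}\big]\leq C\varepsilon .
\]
This implies (\ref{S2}). The case $k=2$ bounds the first term in (\ref{S3}). For the second term use $(1+|Y|)^2S\leq(1+|Y|)^4+S^2$. \fin

The next identity moves the generator from a function of $Y$ to another factor, in the presence of a cutoff $\chi$.

\begin{lemma}\label{L:loc}
Let $\chi\in\mathbb D^{1,\infty}$ and $H\in\PP_{2q}$, and let $g\in C^2(\R)$ be such that $g''$ has polynomial growth. Then
\begin{equation}\label{loc}
\begin{aligned}
E[\chi H\,\NN g(Y)]-E[\chi g(Y)AH]={}&E[\chi g''(Y)WH]\\
&+E\big\langle g'(Y)H\nabla Y-g(Y)\nabla H,\nabla\chi\big\rangle .
\end{aligned}
\end{equation}
\end{lemma}
{\bf Proof.} With $g,g',g''$ evaluated at $Y$, the two formulae in (\ref{ibp}) give
\begin{align*}
E[(Y-m)\chi g'H]&=E[\chi g''H(\tau(Y)+W)]+E[\chi g'\langle\nabla Y,\nabla H\rangle]+E[g'H\langle\nabla Y,\nabla\chi\rangle],\\
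E[\chi g\,AH]&=E[\chi g'\langle\nabla Y,\nabla H\rangle]+E[g\langle\nabla H,\nabla\chi\rangle].
\end{align*}
Subtract the second line from the first. \fin

Once $\chi$ has been chosen, we denote the left-hand side of (\ref{loc}) for $H=W_n$ by
\begin{equation}\label{Rn}
R_n(g)=E[\chi W_n\,\NN g(Y)]-2E[\chi W_{n+1}\,g(Y)].
\end{equation}

\subsection{Gaussian approximations}

{\bf Proof of Theorem \ref{T:Gauss}.} The lower bounds are obtained by integrating $x^3$ and $x^4$. The upper bound in (\ref{G1}) follows from the one in (\ref{G2}), which we now prove.

Take $\chi=\theta(S)$. By (\ref{S1}), $|\nabla\chi|\leq C\one_{\{1/2\leq S\leq1\}}$, and $|\nabla Y|^2=1+W\leq2$ on $\{S\leq1\}$. Hence (\ref{loc}), (\ref{S1}) and (\ref{S2}) give
\begin{equation}\label{RG}
|R_n(g)|\leq C\big(\|g\|+\|g'\|+\|g''\|\big)\,\varepsilon .
\end{equation}

It suffices to bound $\int h_0\,d(P_F-\gamma_F)$ for continuous $h_0$ with $|h_0(y)|\leq1+y^4$. Let $h$ be $h_0$ minus its projection in $L^2(\gamma)$ on the polynomials of degree at most $3$. Then $|h(y)|\leq C(1+y^4)$. The measures $P_F$ and $\gamma_F$ have the same moments up to order $3$, and $\gamma_F(h)=0$. The quantity to be bounded is therefore $Eh(Y)$.

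Let $u=Kh$. By (\ref{S3}), $Eh(Y)=E[\chi h(Y)]+O(\varepsilon)$. We apply (\ref{loc}) with $g=u$ and $H=1$, and estimate the term containing $\nabla\chi$ by (\ref{S2}). This yields
\[
Eh(Y)=E[\chi Wu''(Y)]+O(\varepsilon).
\]
By Gaussian integration by parts and Lemma \ref{L:Stein}(ii), $\gamma(u''H_j)=\gamma(uH_{j+2})=0$ for $j=0,1$. Thus $u''=cH_2+\psi$, where $\psi$ is orthogonal to $H_0,H_1,H_2$ and $|c|+\|\psi\|\leq C$. By (\ref{S3}),
\[
E[\chi WH_2(Y)]=\Delta-E[(1-\chi)WH_2(Y)]=O(\varepsilon).
\]
Let $v_n$ and $g_n$ be associated with $\psi$ as in (\ref{chain}). Then
\[
R_n(g_n)=E[\chi W_nv_n(Y)]-E[\chi W_{n+1}v_{n+1}(Y)],
\]
and $E[\chi W_nv_n(Y)]\to0$ because $|\chi W_n|\leq1$ and $\|v_n\|\to0$. By (\ref{RG}),
\[
|E[\chi W\psi(Y)]|\leq\sum_{n\geq0}|R_n(g_n)|\leq C\varepsilon\sum_{n\geq0}\lambda^n .
\]
So $|Eh(Y)|\leq C\varepsilon$, and we let $\varepsilon\downarrow\Delta=\kappa_4(F)/3$. \fin

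\subsection{Small values in the Gamma case}

For the rest of Section \ref{S:main} we are in the Gamma case. The operator $\NN$ degenerates at $0$, so we need to know how often $Y$ is small. Set $V=Y+2S$. Since $Y+W=|\nabla Y|^2\geq0$, we have
\begin{equation}\label{V}
Y\geq-S,\qquad S\leq V,\qquad|Y|\leq V,\qquad|\nabla Y|^2\leq V.
\end{equation}

\begin{prop}\label{P:edge}
Fix real numbers $\beta$ and $\sigma\neq a$ such that $\beta':=\beta-(\sigma-a)_+\geq0$. Then
\[
E\big[S^\beta V^{-\sigma};\,V\leq4\big]\leq C\varepsilon^{\min\{1,\beta'/2\}}.
\]
\end{prop}
{\bf Proof.} For arbitrary $\beta\geq0$ and $\sigma\in\R$, put
\[
G=S^\beta V^{-\sigma}\theta(V/8),\qquad\Phi(\beta,\sigma)=E(G),\qquad e(\beta)=E[S^\beta;\,S\leq8].
\]
Since $V\geq S\geq\sqrt\varepsilon$, the variable $G$ is bounded and belongs to $\mathbb D^{1,\infty}$. By (\ref{S1}) and Jensen's inequality, $e(\beta)\leq C\varepsilon^{\min\{1,\beta/2\}}$. It is therefore enough to show that $\Phi(\beta,\sigma)\leq Ce(\beta')$ for the exponents in the statement. This is clear if $\sigma\leq0$.

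Let $\sigma>0$. By (\ref{S1}) and (\ref{V}),
\[
\langle\nabla Y,\nabla S\rangle=O(S\sqrt V),\qquad\langle\nabla Y,\nabla V\rangle=V-(2S-W)+O(S\sqrt V).
\]
The identity $E[(Y-a)G]=E\langle\nabla Y,\nabla G\rangle$ thus becomes
\begin{equation}\label{Hardy}
(a-\sigma)\Phi(\beta,\sigma)+\sigma E\Big[G\,\frac{2S-W}{V}\Big]=O\big(\Phi(\beta,\sigma-\tfrac12)+e(\beta)\big),
\end{equation}
where $e(\beta)$ accounts for the derivative of $\theta(V/8)$. As $S\leq2S-W\leq3S$, the expectation on the left lies between $\Phi(\beta+1,\sigma+1)$ and $3\Phi(\beta+1,\sigma+1)$. Also, by distinguishing $V\leq t^2$ from $V>t^2$, we have for every $t>0$
\begin{equation}\label{absorb}
\Phi(\beta,\sigma-\tfrac12)\leq t\,\Phi(\beta,\sigma)+C_te(\beta).
\end{equation}

If $\sigma<a$, both terms on the left of (\ref{Hardy}) are nonnegative, and (\ref{absorb}) with $t$ small gives $\Phi(\beta,\sigma)\leq Ce(\beta)$. Next take $\sigma=a$ in (\ref{Hardy}). The case just treated bounds the right-hand side, so
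\[
\Phi(\beta+1,a+1)\leq Ce(\beta)\qquad\text{for each fixed }\beta\geq0.
\]
Finally, if $\sigma>a$, then (\ref{Hardy}), (\ref{absorb}) and $S\leq V$ give
\[
\Phi(\beta,\sigma)\leq C\Phi(\beta+1,\sigma+1)+Ce(\beta)\leq C\Phi(\beta'+1,a+1)+Ce(\beta')\leq Ce(\beta').
\]
\fin

\subsection{Gamma approximations}

We now use the cutoff
\[
\chi=\theta(S)\big(1-\theta(Y/(2S))\big)
\]
and the events
\[
\GG=\{S\leq1,\ Y\geq S\},\qquad\EE=\{S\leq1,\ Y\leq2S\},\qquad\LL=\{S\geq\tfrac12\}.
\]
On $\GG$ we have $|\nabla Y|^2\leq2Y$, and on $\EE$ we have $|Y|\leq2S$. It follows from (\ref{S1}) that
\begin{equation}\label{chi}
0\leq\chi\leq\one_\GG,\qquad1-\chi\leq\one_\EE+\one_\LL,\qquad|\nabla\chi|\leq C\big(\one_\LL+S^{-1/2}\one_\EE\big)\one_\GG .
\end{equation}
Since $Y\geq\sqrt\varepsilon$ on $\GG$, Lemma \ref{L:loc} applies to functions $g\in C^2(0,\infty)$ with arbitrary behaviour near $0$. Integrands containing $\chi$ or $\nabla\chi$ are understood to vanish outside $\GG$.

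For $s\in\{0,1,2\}$, put $\varepsilon_s=\varepsilon+\varepsilon^{\min\{1,(a+s)/2\}}$; note that $\varepsilon_2=2\varepsilon$. Let $\GG_0=\GG\cap\{Y\leq2\}$. Proposition \ref{P:edge} has the following consequences:
\begin{align}
E[S^s;\,\EE]&\leq C\varepsilon_s,\label{E1}\\
E[S^2Y^{s-2};\,\GG_0]&\leq C\varepsilon_s\qquad\text{if }a+s\neq2,\label{E2}\\
E[S^2Y^{s-3/2}+S^3Y^{s-3};\,\GG_0]&\leq C\varepsilon_s.\label{E3}
\end{align}
Indeed, $V\leq4S\leq4$ on $\EE$, so (\ref{E1}) follows by taking $(\beta,\sigma)=(s+a+1,a+1)$. On $\GG_0$ we have $Y\leq V\leq3Y$ and $V\leq4$, so (\ref{E2}) follows by taking $(2,2-s)$. If $a+s\neq2$, then (\ref{E3}) is implied by (\ref{E2}). If $a+s=2$, it follows by taking $(2,a-\frac12)$ and $(3,a+1)$.

\begin{lemma}\label{L:R}
Let $s\in\{0,1,2\}$ and $g\in C^2(0,\infty)$. Assume that $|g|+|g'|+|g''|\leq y^6$ on $[2,\infty)$, and that $|g|\leq y^{s-1/2}$ and $|g'|\leq y^{s-1}$ on $(0,2]$. Then, uniformly in $n$,
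\[
R_n(g)=E[\chi g''(Y)WW_n;\,\GG_0]+O(\varepsilon_s).
\]
In particular, $R_n(g)=O(\varepsilon_s)$ if $|g''|\leq y^{s-3/2}$ on $(0,2]$, or if $a+s\neq2$ and $|g''|\leq y^{s-2}$ on $(0,2]$.
\end{lemma}
{\bf Proof.} We use (\ref{loc}) and (\ref{chi}). On $\GG\cap\{Y>2\}$ the first integrand on the right of (\ref{loc}) is at most $Y^6S^2$ in absolute value. On $\GG\cap\LL$, where $Y\geq\frac12$, the second integrand is $O((1+Y)^7S^2)$. Both contribute $O(\varepsilon)$, by (\ref{S2}). On $\GG\cap\EE$ we have $S\leq Y\leq2S$, and the second integrand is bounded by
\[
C\big(S^{s-1}\cdot S\cdot S^{1/2}+S^{s-1/2}\cdot S\big)S^{-1/2}\leq CS^s.
\]
Now apply (\ref{E1}). The last assertion follows from (\ref{E3}) and (\ref{E2}). \fin

\begin{lemma}\label{L:reg}
Let $\phi$ be continuous on $(0,\infty)$, with $|\phi(y)|\leq y+y^6$. Then, uniformly in $j\geq0$,
\[
E[\chi W_j\phi(Y)]=O(\M+\varepsilon).
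\]
\end{lemma}
{\bf Proof.} First let $P(y)=c_1y+c_2y^2$ with $|c_1|,|c_2|\leq1$. On $\EE$ we have $|W_jP(Y)|\leq CS^2$. Hence (\ref{chi}), (\ref{S1}) and (\ref{S3}) give $E|(1-\chi)W_jP(Y)|\leq C\varepsilon$, and by (\ref{PW})
\begin{equation}\label{poly}
E[\chi W_jP(Y)]=O(\M+\varepsilon).
\end{equation}

Now let $\psi$ be $\phi$ minus its projection in $L^2(\mu)$ on the polynomials of degree at most $2$, and let $v_n,g_n$ be as in (\ref{chain}). These functions extend continuously to $0$, and $|v_n(y)-v_n(0)|\leq C\lambda^ny$ on $(0,2]$. For $n=0$ this comes from the assumption on $\phi$, and for $n\geq1$ from $v_n'=2g_{n-1}'$.

The function $\ell(y)=1-y/a$ satisfies $\mu(\ell)=0$ and $K\ell=\ell$. Set
\[
\tilde v_n=v_n-v_n(0)\ell,\qquad\tilde g_n=K\tilde v_n-(K\tilde v_n)(0).
\]
Then $\NN\tilde g_n=\tilde v_n$, and $\tilde g_n-g_n$ is affine with coefficients $O(\lambda^n)$. On $(0,2]$ we have $|\tilde v_n|\leq C\lambda^ny$. The second formula in (\ref{K}) gives $|\tilde g_n'|\leq C\lambda^ny$ there, hence $|\tilde g_n|\leq C\lambda^ny^2$, and the equation gives $|\tilde g_n''|\leq C\lambda^n$. Lemma \ref{L:R} with $s=2$ shows that $R_{j+n}(\tilde g_n)=O(\lambda^n\varepsilon)$.

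The function $2\tilde g_n-\tilde v_{n+1}$ is affine, vanishes at $0$ and has slope $O(\lambda^n)$. By (\ref{Rn}) and (\ref{poly}),
\[
E[\chi W_{j+n}\tilde v_n(Y)]-E[\chi W_{j+n+1}\tilde v_{n+1}(Y)]=O\big(\lambda^n(\M+\varepsilon)\big).
\]
Since $\|\tilde v_n\|\to0$, summing over $n$ gives $E[\chi W_j\tilde v_0(Y)]=O(\M+\varepsilon)$. Finally, $\phi-\tilde v_0$ is a polynomial of degree at most $2$ which has bounded coefficients and vanishes at $0$, so (\ref{poly}) applies to it. \fin

The next statement is the core of Theorem \ref{T:Gamma}. The case $k=6$ is needed only in Section \ref{S:opt}.

\begin{prop}\label{P:Gamma}
Let $s\in\{0,1,2\}$ and $k\in\{4,6\}$. If $h$ is continuous on $\R$ and $|h(y)|\leq|y|^s+y^k$, then
\[
|Eh(Y)-\mu(h)|\leq C(\M+\varepsilon_s+T_k),\qquad\text{where }T_k=E[(1+|Y|)^k;\,\LL].
\]
\end{prop}
{\bf Proof.} \underline{Step 1: the Stein equation.} Since $E(Y^2)=\mu(y^2)$, we may subtract a multiple of $y^2$ from $h$. So we assume that $\mu(h)=0$ and $|h(y)|\leq C(|y|^s+y^k)$. Let $u=Kh$. By (\ref{K}), the equation $\NN u=h$ and Lemma \ref{L:Stein}(i),
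\[
|u'|\leq Cy^s\ \text{ and }\ |u''|\leq Cy^{s-1}\ \text{ on }(0,2],\qquad|u'|+|u''|\leq Cy^6\ \text{ on }[2,\infty).
\]
By (\ref{chi}) and (\ref{E1}), $E|(1-\chi)h(Y)|\leq C(\varepsilon_s+T_k)$. We apply (\ref{loc}) with $g=u$ and $H=1$. The integrand $u'(Y)\langle\nabla Y,\nabla\chi\rangle$ is $O(S^s)$ on $\GG\cap\EE$ and $O((1+Y)^7S^2)$ on $\GG\cap\LL$. Hence
\[
Eh(Y)=E[\chi Wu''(Y)]+O(\varepsilon_s+T_k),
\]
and it remains to prove that $E[\chi Wu''(Y)]=O(\M+\varepsilon_s)$.

\smallskip
\underline{Step 2: local solutions.} Let $v$ be continuous on $(0,2]$ with $|v|\leq Cy^r$, where $r\geq-1$ and $r\neq-a$. Define $f$ by
\[
f'(y)=-\frac1{yp(y)}\int_{y_0}^yvp,\qquad\text{where }y_0=0\text{ if }r>-a\text{ and }y_0=2\text{ if }r<-a,
\]
with $f(0)=0$ if $r>-1$ and $f(1)=0$ if $r=-1$. Then multiply $f$ by $\theta(y/2)$. The result, still denoted by $f$, lies in $C^2(0,\infty)$, vanishes on $[2,\infty)$, solves $\NN f=v$ on $(0,1]$, and satisfies
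\begin{equation}\label{local}
|f'|\leq Cy^r,\qquad|f''|\leq Cy^{r-1},\qquad|f|\leq\begin{cases}Cy^{r+1}&\text{if }r>-1,\\ C(1+|\log y|)&\text{if }r=-1.\end{cases}
\end{equation}

Let $f_0$ be obtained in this way from $v=u''$ and $r=s-1$. The excluded case $r=-a$ occurs only for $(a,s)=(1,0)$. In that case take $y_0=2$. Since $p(y)=e^{-y}$ and $u'$ is bounded on $(0,2]$, an integration by parts shows that $\int_2^yu''p$ is bounded, so (\ref{local}) still holds.

With $b=\frac12\min\{a,1\}$ we have $|f_0|\leq Cy^{s-b}$ in all cases. Let $f_1$ be obtained from $v=2f_0$ and $r=s-b$, and $f_2$ from $v=2f_1$ and $r=s+1-b$. Set
\[
\phi_0=u''-\NN f_0,\qquad\phi_1=2f_0-\NN f_1,\qquad\phi_2=2f_1-\NN f_2,\qquad\phi_3=2f_2 .
\]
By (\ref{Rn}),
\[
E[\chi Wu''(Y)]=\sum_{j=0}^3E[\chi W_j\phi_j(Y)]+\sum_{n=0}^2R_n(f_n).
\]
The functions $\phi_0,\phi_1,\phi_2$ vanish on $(0,1]$ and are $O(y^6)$ on $[1,\infty)$, while $|\phi_3|\leq Cy$. So the first sum is $O(\M+\varepsilon)$ by Lemma \ref{L:reg}. Up to constant factors, $f_0,f_1,f_2$ satisfy the hypotheses of Lemma \ref{L:R}, with $|f_0''|\leq Cy^{s-2}$ and $|f_1''|+|f_2''|\leq Cy^{s-3/2}$. This completes the proof if $a+s\neq2$. If $a+s=2$, we still have to show that $E[\chi W^2f_0''(Y)]=O(\varepsilon_s)$.

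\smallskip
\underline{Step 3: the critical case $a+s=2$.} We first find $w\in C^1(0,\infty)$, vanishing on $[2,\infty)$, such that
\begin{equation}\label{w}
yw'+aw=f_0'',\qquad|w|\leq Cy^{s-2},\qquad|w'|\leq Cy^{s-3}.
\end{equation}
The last bound follows from the first two relations. If $(a,s)=(1,1)$, take $w=f_0'/y$. If $(a,s)=(2,0)$, take $w=(yf_0'-f_0)/y^2$. Here $yf_0'$ is bounded, and we must check that $f_0$ is bounded too. On $(0,1]$ the equation $\NN f_0=u''$ reads $(f_0+yf_0'+u')'=yf_0'$. As $yf_0'$ and $u'$ are bounded there, so is $f_0$.

Put $G=\chi W^2$ and apply (\ref{ibp}) to $w(Y)G$. Since $|\nabla Y|^2=Y+W$, (\ref{w}) gives
\[
E[f_0''(Y)G]=E[Yw(Y)G]-E[w'(Y)WG]-E[w(Y)\langle\nabla Y,\nabla G\rangle].
\]
By (\ref{S1}) and (\ref{chi}), $|G|\leq S^2\one_\GG$ and $|\nabla G|\leq CS^2(1+S^{-1/2}\one_\EE)\one_\GG$. The right-hand side is therefore bounded in absolute value by
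\[
CE[S^2Y^{s-3/2}+S^3Y^{s-3};\,\GG_0]+CE[S^s;\,\EE],
\]
which is $O(\varepsilon_s)$ by (\ref{E3}) and (\ref{E1}). \fin

\noindent{\bf Proof of Theorem \ref{T:Gamma}.} By (\ref{S3}), $T_4\leq C\varepsilon$. In Proposition \ref{P:Gamma} with $k=4$, take the supremum over $h$ and let $\varepsilon\downarrow\Delta\leq C\M$. Since $(a+s)/2=(\nu+2s)/4$, the substitution $y=(x+\nu)/2$ gives (\ref{Ga1}).

The bound on $d_2$ follows from the case $s=2$, after subtracting from the test function its first-order Taylor polynomial at $-\nu$; this is allowed because $F$ and $F(\nu)$ are both centered. When $\M\leq1$, the bound on $d_{\rm W}$ follows from the case $s=1$, after subtracting the value of the test function at $-\nu$, and the bound on $d_{\rm TV}$ follows from the case $s=0$. When $\M>1$, use $d_{\rm W}\leq2\sqrt{2\nu}$ and $d_{\rm TV}\leq1$. \fin

\section{Some remarks about optimality}\label{S:opt}

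In this section $N_1,N_2,\ldots$ are independent standard Gaussian variables. We begin with the Gamma target.

\begin{prop}\label{P:opt}
\begin{enumerate}
\item[(i)] Under the assumptions of Theorem \ref{T:Gamma}, there is $c_{q,\nu}>0$, depending only on $q$ and $\nu$, such that $d(F,F(\nu))\geq c_{q,\nu}\M$ for $d\in\{d_2,d_{\rm W},d_{\rm Kol},d_{\rm TV}\}$.
\item[(ii)] For every integer $\nu\geq1$, there is a family in the second chaos along which $\M\to0$ and the three bounds in (\ref{Ga2}) are attained up to constant factors.
\end{enumerate}
\end{prop}
{\bf Proof.} (i) By Cauchy--Schwarz and the equivalence of norms on $\PP_{4q}$, we have $T_6\leq4E[(1+|Y|)^6S^2]\leq C_q\varepsilon$. Proposition \ref{P:Gamma} with $s=2$ and $k=6$ then gives $\int y^6|P_Y-\mu|(dy)\leq C_q\M$.

For $R\geq2$ and $j=3,4$, let $h_j(y)=y^j\theta(|y|/R)$. This function is smooth and compactly supported, and $|y^j-h_j(y)|\leq4R^{-2}y^6$. By (\ref{mom}),
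\[
\M\leq C\max_{j=3,4}|Eh_j(Y)-\mu(h_j)|+C_qR^{-2}\M\leq C_R\,d(F,F(\nu))+C_qR^{-2}\M
\]
for each of the four distances. Choose $R$ such that $C_qR^{-2}\leq\frac12$.

(ii) Let $\xi=N_1^2+\cdots+N_\nu^2$ and $\zeta=\sqrt{2\nu}\,N_{\nu+1}N_{\nu+2}$. For $0<t<1$, put
\[
F_t=\sqrt{1-t^2}\,(\xi-\nu)+t\zeta .
\]
This element of the second chaos has variance $2\nu$, and
\[
\kappa_3(F_t)=8\nu(1-t^2)^{3/2},\qquad\kappa_4(F_t)=48\nu(1-t^2)^2+24\nu^2t^4.
\]
So $\M(F_t)$ is of exact order $t^2$ as $t\to0$. We have $F_t+\nu\leq\xi+\nu t+t\zeta$. Hence $F_t+\nu\leq-t$ on the event $\{\xi\leq t,\ \zeta\leq-\nu-2\}$, whose probability is at least $c_\nu t^{\nu/2}$. Since $F(\nu)+\nu>0$ almost surely, the test functions $\one_{\{x\leq-\nu\}}$ and $\max\{0,-x-\nu\}$ give
\[
d_{\rm TV}(F_t,F(\nu))\geq c_\nu t^{\nu/2},\qquad d_{\rm W}(F_t,F(\nu))\geq c_\nu t^{1+\nu/2}.
\]
These are of order $\M^{\nu/4}$ and $\M^{(\nu+2)/4}$. Together with (i), this proves the claim. \fin

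For the Gaussian target, the weight in Theorem \ref{T:Gauss} cannot be changed.

\begin{prop}
There are variables $F_q$ with unit variance, $F_q$ in the $q$th chaos, such that $\M(F_q)\to0$ as $q\to\infty$ and
\[
\frac1{\M(F_q)}\int_\R(1+|x|^r)\,|P_{F_q}-\gamma|(dx)\longrightarrow\begin{cases}0&\text{if }0\leq r<4,\\ \infty&\text{if }r>4.\end{cases}
\]
\end{prop}
{\bf Proof.} Let $B=N_1\cdots N_q$ and $t=(q3^q)^{-1/4}$. Let $B'$ be a normalized sum of independent copies of $B$, independent of $B$, with so many terms that $\kappa_4(B')\leq t$. Set $F_q=\sqrt{1-t^2}\,B'+tB$. This variable is symmetric, and
\[
\M(F_q)=\kappa_4(F_q)=t^4(3^q-3)+O(t)\sim1/q.
\]
By Theorem \ref{T:Gauss}, $d_{\rm TV}(B',N)\leq Ct$. Conditioning on $B$, we deduce that $d_{\rm TV}(F_q,N)\leq Ct$. For $r<4$, H\"older's inequality and (\ref{G1}) then bound the integral by $Ct^{1-r/4}=o(1/q)$. For $r>4$, Jensen's inequality gives $E|F_q|^r\geq t^r(E|N|^r)^q$, which tends to infinity because $E|N|^r>3^{r/4}$. \fin

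\section{Proof of Lemma \ref{L:Stein}}\label{S:proof}

\noindent\underline{Proof of Point (i)}. By (\ref{K}), $|(Kv)'|\leq\|v\|\,\omega$, where
\[
\omega(y)=\frac1{\tau(y)p(y)}\times\begin{cases}\int_y^\infty(1+t^6)p(t)\,dt&\text{if }y\geq m,\\[1mm] \int_{\inf I}^y(1+t^6)p(t)\,dt&\text{if }y<m.\end{cases}
\]
L'H\^opital's rule and the relation $(\tau p)'=-(y-m)p$ show that $\omega(y)\sim|y|^5$ at each infinite endpoint of $I$. In the Gamma case they also give $\omega(0+)=1/a$. Hence $\omega(y)\leq C(1+|y|^5)$, which bounds $(Kv)'$. Integrating, and using $\mu(Kv)=0$, we get the bound on $Kv$. The last bound follows from $\tau(Kv)''=(y-m)(Kv)'-v$.

\smallskip
\noindent\underline{Proof of Point (ii)}. Let $g=Kv$. Two integrations by parts give
\[
\mu(Q_jv)=\mu(\tau Q_j'g')=\mu(g\,\NN Q_j)=j\,\mu(Q_jg).
\]
The boundary terms vanish because of (i): the function $\tau p$ decays at least exponentially at infinity and, in the Gamma case, tends to $0$ at $0$.

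\smallskip
\noindent\underline{Proof of Point (iii)}. We first prove an inequality of Lasota--Yorke type (compare \cite{LY}), valid for every centered $v$:
\begin{equation}\label{LY}
\|Kv\|\leq\tfrac13\|v\|+C\|v\|_{L^2(\mu)}.
\end{equation}
Let $J\subset I$ be a compact interval containing $m$, and put $\Omega_J(y)=|\int_m^y\omega\one_{I\setminus J}|$. On $J$, (\ref{K}) gives $|(Kv)'|\leq\|v\|_{L^2(\mu)}/\min_J(\tau p)$. Therefore
\[
|Kv(y)-Kv(m)|\leq\|v\|\,\Omega_J(y)+C_J\|v\|_{L^2(\mu)},\qquad y\in I.
\]
Since $\mu(Kv)=0$, it follows that
\[
\|Kv\|\leq\big(\|\Omega_J\|+\mu(\Omega_J)\big)\|v\|+2C_J\|v\|_{L^2(\mu)}.
\]
As $J$ increases to $I$, the behaviour of $\omega$ at the endpoints gives $\limsup\|\Omega_J\|\leq\frac16$, and $\mu(\Omega_J)\to0$ by dominated convergence. A large enough $J$, depending only on $\mu$, gives (\ref{LY}).

Now let $v$ be orthogonal to $Q_0,Q_1,Q_2$. By (ii) and the completeness of the $Q_j$,
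\[
\|K^nv\|_{L^2(\mu)}\leq3^{-n}\|v\|_{L^2(\mu)}\leq C3^{-n}\|v\|.
\]
Applying (\ref{LY}) to $K^nv$, we obtain $3^{n+1}\|K^{n+1}v\|\leq3^n\|K^nv\|+C\|v\|$. The conclusion follows by induction on $n$. \fin

\end{document}
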